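# A one-step proof that $S^1$-equivariant Rabinowitz–Floer homology vanishes for displaceable hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder and Schlenk proved that the $S^1$-equivariant Rabinowitz–Floer homology of a displaceable contact hypersurface vanishes. We write down a bounded, $S^1$-invariant perturbation of the action functional after which the gradient is bounded away from zero. Switching this perturbation on and off contracts the chain complex. The proof uses no invariance theorem and no spectral sequence. It also does not use the non-equivariant vanishing theorem, which is obtained as a special case.

## 1. Introduction

Let $(M,\lambda)$ be a connected exact symplectic manifold that is convex at infinity. Let $\Sigma\subset M$ be a closed connected hypersurface that bounds a compact region and on which $\lambda$ is a contact form. Frauenfelder and Schlenk [FS] define
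$$\mathrm{RFH}^{S^1}(\Sigma,M)=\varinjlim_N H(C_N,\partial),$$
where $C_N$ is the Floer complex over $\mathbb Z_2$ of the Rabinowitz action functional on the $N$-th approximation of the Borel construction. Let $e(\Sigma)$ be the displacement energy of $\Sigma$.

**Theorem.** *If a compactly supported Hamiltonian diffeomorphism displaces $\Sigma$, then $\mathrm{RFH}^{S^1}(\Sigma,M)=0$.*

*More precisely, suppose also that the closed Reeb orbits are non-degenerate, and let $D>e(\Sigma)$ and $N\ge 0$. Then there is a linear map $K\colon C_N\to C_N$ that raises the action by at most $(N+1)D$ and satisfies*
$$\partial K+K\partial=\mathrm{id}.$$

The first sentence is Theorem A of [FS]. It follows from the second part, because the homology of a degenerate $\Sigma$ is defined as that of a nearby non-degenerate hypersurface, which is still displaceable. The case $N=0$ is the non-equivariant vanishing theorem of Cieliebak and Frauenfelder [CF].

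### Previous proofs

The non-equivariant proofs [CF, AF] first replace the defining Hamiltonian $F$ by $\chi(t)F$, to free a time interval for the displacing Hamiltonian. This changes the action by a term proportional to the Lagrange multiplier $\eta$, which is unbounded. In the resulting continuation argument, the bounds for the energy and for $\eta$ depend on each other, and one cuts the homotopy into small steps [CF, Corollary 3.4]. A second deformation then turns on the displacing Hamiltonian.

Two routes to the equivariant theorem are known.

1. The proof in [FS] extends $\chi$ and the displacing Hamiltonian equivariantly. It then compares four functionals, using two continuation arguments, a Morse–Bott computation of Hessians, and a bifurcation analysis.

2. The shorter route uses the spectral sequence of the Borel construction, established for symplectic homology by Bourgeois and Oancea [BO3]. See [FS, §6] for its adaptation, and [CO] for a model of equivariant Rabinowitz–Floer homology to which it applies. This route is a reduction, and it still requires the whole proof of the non-equivariant theorem.

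Quantitative vanishing results for symplectic homology are due to Kang [K] and Ginzburg–Shon [GS].

### What is new

The new ingredient is the perturbation (4) below, together with Proposition 2. It rests on two observations.

* **The Hamiltonian $F$ need not be cut off.** We run the displacing Hamiltonian during a time $1/(n^2+\eta^2)$. This is too short for the flow of $\eta F$ to interfere, whatever the value of $\eta$. The resulting perturbation is bounded.

* **Equivariance costs only a weighted average.** We take one copy of this perturbation for each coordinate of $S^{2N+1}$, add constants to make their ranges disjoint, and average.

The deformation $F\leadsto\chi F$ therefore disappears, along with its continuation estimate. There is no second Floer complex to construct or compare, and no filtration of the Borel construction. One chain homotopy is left, and the only estimate for $\eta$ that it needs is the unperturbed one that already underlies the definition of $\partial$. The action bound is a by-product, and we do not claim that it is optimal.

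Several ideas are borrowed. Switching a perturbation on for a long time is the stretching argument of [CF, AF]. Forcing the sphere variable towards finitely many circles is an idea of [FS]. The description of $S^{2N+1}$ as a join of circles is used for a related purpose in [BO3].

### What is assumed

We take as given the standard Floer analysis for flow lines with cascades: Fredholm theory, compactness up to breaking under a priori bounds, and gluing. Section 4 states the form in which we use it. The definition and invariance of $\mathrm{RFH}^{S^1}$ in [FS] rest on the same analysis, and [FS, §2.2] comments on its state in the literature. We use no lemma of [FS], and we prove all the required bounds on energy, stretching parameter and multiplier.

## 2. The complex

Put $\omega=d\lambda$, define $X_F$ by $\iota_{X_F}\omega=dF$, and let $S^1=\mathbb R/\mathbb Z$. Fix a defining Hamiltonian $F$. This means that $F^{-1}(0)=\Sigma$, that $dF$ has compact support, and that $X_F|_\Sigma$ is the Reeb field.

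The function $F$ is bounded, and $\{|F|\le c\}$ is compact for small $c>0$. Indeed, outside a compact neighbourhood $Q$ of $\operatorname{supp}dF$, the function $F$ takes only values that it takes on $\partial Q$, where it has no zero.

Fix $N$, and let $S\subset\mathbb C^{N+1}$ be the unit sphere. The circle acts freely on
$$\mathcal X=C^\infty(S^1,M)\times\mathbb R\times S,\qquad \tau\cdot(v,\eta,z)=\big(v(\cdot-\tau),\eta,e^{2\pi i\tau}z\big),$$
and it preserves
$$\mathcal A(v,\eta,z)=-\int_{S^1}v^*\lambda-\eta\int_{S^1}F(v)\,dt .$$

As in [FS], fix an invariant family $J=J_{t,z}(\cdot,\eta)$ of compatible almost complex structures that is uniformly bounded and convex at infinity. We use these two conditions as follows.

* On each compact subset of $M$, the metrics $\omega(\cdot,J\cdot)$ are uniformly equivalent to a fixed metric. Hence compactly supported tensors have uniformly bounded norms.
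* There are arbitrarily large compact domains $W\subset M$ with convex boundary, near which every member of the family is of contact type.

Give $\mathcal X$ the sum of the $L^2$-metric defined by $J$ and the standard metrics on $\mathbb R$ and $S$. For a functional $P=\int_{S^1}G(t,v(t),\eta,z)\,dt$ we have
$$\nabla(\mathcal A-P)=\Big(J\big(\dot v-\eta X_F(v)-X_G(v)\big),\ -\int_{S^1}F(v)\,dt-\partial_\eta P,\ -\nabla_zP\Big).\tag{1}$$

Assume from now on that the closed Reeb orbits are non-degenerate. Then $\operatorname{Crit}\mathcal A/S^1$ is a union of closed Morse–Bott manifolds, finitely many in each bounded action interval. The *generators* are the critical points of an auxiliary Morse function on this union. The group $C_N$ consists of the formal $\mathbb Z_2$-sums of generators whose actions are bounded above.

For regular auxiliary data, $\partial$ counts rigid *flow lines with cascades* modulo $S^1$. These consist alternately of auxiliary Morse flow segments and *cascades*, which are non-constant solutions of
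$$\partial_sx+\nabla\mathcal A(x)=0\tag{2}$$
taken modulo translation. The equations displayed in [FS] also let $z$ drift along an auxiliary vector field. This makes no difference to the proof; see Section 5.

The following estimate is due to [CF]. We include its short proof. Throughout, $C$ denotes constants that depend only on the fixed data.

**Lemma 1.** *There is $\delta_0>0$ such that $\|\nabla\mathcal A(x)\|\le\delta_0$ implies $|\eta|\le 2|\mathcal A(x)|+1$.*

*Proof.* Put $\xi=\dot v-\eta X_F(v)$. By (1), both $\|\xi\|_{L^1}$ and $|\int F(v)\,dt|$ are at most $\delta_0$. Since $\frac{d}{dt}F(v)=dF(\xi)$, it follows that $|F(v)|\le C\delta_0$ everywhere. For small $\delta_0$, the loop $v$ therefore lies in a fixed compact neighbourhood of $\Sigma$ on which $\lambda(X_F)+F\ge\frac12$. The identity
$$-\mathcal A(x)=\eta\int_{S^1}\big(\lambda(X_F)+F\big)(v)\,dt+\int_{S^1}\lambda(\xi)\,dt$$
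now gives $|\eta|\le 2|\mathcal A(x)|+C\delta_0$. ∎

## 3. The perturbation

Choose a compactly supported Hamiltonian $H_r$, $r\in[0,1]$, with flow $\varphi_r$, such that
$$\varphi_1(\Sigma)\cap\Sigma=\emptyset,\qquad \|H\|:=\int_0^1(\max H_r-\min H_r)\,dr<D .$$
After reparametrising, $H_r=0$ for $r$ near $0$ and $1$. Extend $H$ by zero to all $r\in\mathbb R$.

For an integer $n\ge2$, put $\varepsilon=\varepsilon(\eta)=1/(n^2+\eta^2)$. Then, for all $\eta$,
$$\varepsilon\le \frac1{n^2},\qquad \frac{|\varepsilon'|}{\varepsilon}=2|\eta|\,\varepsilon\le\frac1n .\tag{3}$$

Write the coordinates of $z\in S$ as $z_j=\sqrt{p_j}\,e^{2\pi i\theta_j}$ for $j=0,\dots,N$, and define
$$\boxed{\;P_n=\sum_{j=0}^N w_j\,a_j,\qquad w_j=\frac{e^{-1/p_j}}{\sum_k e^{-1/p_k}},\qquad a_j=jD+\int_0^1H_r\big(v(\theta_j+\varepsilon r)\big)\,dr .\;}\tag{4}$$
Where $z_j=0$, we set $e^{-1/p_j}=0$ and $\theta_j=0$.

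The functional $P_n$ is $S^1$-invariant, because $\tau$ replaces $v$ by $v(\cdot-\tau)$ and $\theta_j$ by $\theta_j+\tau$. It has the form required in (1), with
$$G=\sum_j w_j\Big(jD+\varepsilon^{-1}H_{(t-\theta_j)/\varepsilon}\Big),\qquad t-\theta_j\text{ taken in }[0,1).\tag{5}$$
This function is smooth, since $w_j$ vanishes to infinite order along $\{z_j=0\}$.

Each $a_j$ takes values in the compact interval
$$I_j=jD+\Big[\int_0^1\min H_r\,dr,\ \int_0^1\max H_r\,dr\Big].$$
Since $\|H\|<D$, these intervals are disjoint, with $I_0<I_1<\dots<I_N$. As $P_n$ is a convex combination of the $a_j$,
$$\sup P_n-\inf P_n\le ND+\|H\| .\tag{6}$$

**Proposition 2.** *For some $n$ we have $\inf_{\mathcal X}\|\nabla(\mathcal A-P_n)\|>0$.*

*Proof.* Otherwise there are points $x_n=(v_n,\eta_n,z^{(n)})$ with $\|\nabla(\mathcal A-P_n)(x_n)\|\to0$. Put $\varepsilon_n=1/(n^2+\eta_n^2)$. After passing to a subsequence, $z^{(n)}$ converges to some $z\in S$, and each $a_j(x_n)$ converges in $I_j$. We examine the three components of (1) in turn.

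**The sphere component.** Let $j$ and $l$ be the first and last indices of a non-zero coordinate of $z$, and suppose that $j<l$. The vector field $V=\partial_{p_l}-\partial_{p_j}$, which fixes all phases and all other coordinates, is smooth and tangent to $S$ near $z$. The $a_k$ are constant along $V$, so
$$dP_n(V)=\frac{w_l}{p_l^2}\,(a_l-P_n)+\frac{w_j}{p_j^2}\,(P_n-a_j).$$
In the limit, $P_n(x_n)$ is a weighted mean of numbers $a_j<\dots<a_l$ in which both extreme weights are positive. So $dP_n(V)$ at $x_n$ has a positive limit. This contradicts $\nabla_zP_n(x_n)\to0$.

Hence $j=l$, and $w_j(z^{(n)})\to1$. By invariance, we may rotate each $x_n$ so that $\theta_j(z^{(n)})=0$.

**The multiplier component.** The function
$$\partial_\varepsilon\big(\varepsilon^{-1}H_{t/\varepsilon}\big)=-\varepsilon^{-2}\,\partial_r(rH_r)\big|_{r=t/\varepsilon}$$
is supported in a $t$-interval of length $\varepsilon$. By (5) and (3), it follows that $|\partial_\eta P_n|\le C|\varepsilon'|/\varepsilon\le C/n$. Therefore
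$$\int_{S^1}F(v_n)\,dt\to0 .\tag{7}$$

**The loop component.** The vector field of each Hamiltonian $\varepsilon^{-1}H_{(t-\theta_k)/\varepsilon}$ has $L^1$-norm at most $C$ along any loop. Since $w_j\to1$ and all other weights tend to $0$, we obtain, for $t\in[0,1]$,
$$\dot v_n=\eta_nX_F(v_n)+\varepsilon_n^{-1}X_{H_{t/\varepsilon_n}}(v_n)+\xi_n,\qquad\|\xi_n\|_{L^1}\to0 .\tag{8}$$

On $[\varepsilon_n,1]$, equation (8) gives $\frac d{dt}F(v_n)=dF(\xi_n)$. So the oscillation of $F(v_n)$ on this interval tends to $0$. Its mean on this interval also tends to $0$, by (7) and because $F$ is bounded and $\varepsilon_n\to0$. Since $v_n(1)=v_n(0)$, we conclude that
$$F(v_n(\varepsilon_n))\to0,\qquad F(v_n(0))\to0 .\tag{9}$$

On $[0,\varepsilon_n]$ we use the functions $F_r=F\circ\varphi_r^{-1}$. They satisfy $\partial_rF_r+dF_r(X_{H_r})=0$, and the $dF_r$ are supported in a fixed compact set. By (8),
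$$\frac d{dt}F_{t/\varepsilon_n}(v_n(t))=dF_{t/\varepsilon_n}\big(\eta_nX_F+\xi_n\big).$$
Integrating and using (3), we get
$$\big|F\big(\varphi_1^{-1}(v_n(\varepsilon_n))\big)-F(v_n(0))\big|\le C\big(|\eta_n|\varepsilon_n+\|\xi_n\|_{L^1}\big)\to0 .$$

Together with (9), this shows that both $F$ and $F\circ\varphi_1^{-1}$ tend to $0$ at the points $v_n(\varepsilon_n)$. Since $\{|F|\le c\}$ is compact, these points accumulate at a point of $\Sigma\cap\varphi_1(\Sigma)$. But this set is empty. ∎

## 4. The contraction

Fix $P=P_n$ and $\delta>0$ such that $\|\nabla(\mathcal A-P)\|\ge\delta$ everywhere. Fix a domain $W$ as in Section 2 whose interior contains the supports of $dF$ and of all $H_r$.

Let $\beta$ be a smooth non-decreasing function with $\beta(s)=0$ for $s\le0$ and $\beta(s)=1$ for $s\ge1$. For $R\ge0$, put
$$\mathcal A_{R,s}=\mathcal A-\big(\beta(s)-\beta(s-R)\big)P .$$
This functional equals $\mathcal A$ if $R=0$ or $s\notin[0,R+1]$. It equals $\mathcal A-P$ if $1\le s\le R$. Consider the equation
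$$\partial_sx+\nabla\mathcal A_{R,s}(x)=Y_{R,s}(x),\qquad \lim_{s\to\pm\infty}x(s)=x_\pm\in\operatorname{Crit}\mathcal A .\tag{10}$$

Here $Y$ is a small equivariant term of order zero, whose only purpose is transversality (see Section 5). It vanishes for $R=0$ and for $s\notin(0,1)$, and its $M$-component vanishes outside $W$. We take it so small that $\frac12\|Y\|^2\le D-\|H\|$. For $R=0$, equation (10) is equation (2).

Define the energy of a solution by
$$E=\tfrac12\int_{\mathbb R}\big(\|\partial_sx\|^2+\|\nabla\mathcal A_{R,s}(x)\|^2\big)\,ds .$$

**Lemma 3.** *Every solution of (10) satisfies*
$$0\le E\le\mathcal A(x_-)-\mathcal A(x_+)+(N+1)D,\tag{11}$$
*and its component $v$ has image in $W$. Moreover, $R$ and $\sup|\eta|$ are bounded in terms of $\max|\mathcal A(x_\pm)|$.*

*Proof.* *Energy.* Differentiate $\mathcal A_{R,s}(x(s))$ in $s$, and use
$$2\langle\nabla\mathcal A_{R,s},\partial_sx\rangle=\|Y\|^2-\|\partial_sx\|^2-\|\nabla\mathcal A_{R,s}\|^2 .$$
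Integration gives
$$E=\mathcal A(x_-)-\mathcal A(x_+)+\int_0^1\beta'(s)\big(P(x(s+R))-P(x(s))\big)\,ds+\tfrac12\int_0^1\|Y\|^2\,ds .$$
By (6), the first integral is at most $ND+\|H\|$. The last term is at most $D-\|H\|$. This proves (11).

*The parameter.* For $1\le s\le R$ the gradient has norm at least $\delta$. Hence $R\le1+2E/\delta^2$.

*The multiplier.* On the two half-lines outside $[0,R+1]$, the path $x$ solves (2). There we have
$$|\mathcal A(x(s))|\le B:=\max|\mathcal A(x_\pm)|+E .$$
On these half-lines, the set of times at which $\|\nabla\mathcal A(x(s))\|>\delta_0$ has measure at most $2E/\delta_0^2$. So every $s\in\mathbb R$ lies within distance $\ell=R+2+2E/\delta_0^2$ of a time $s'\notin[0,R+1]$ at which Lemma 1 applies. By Cauchy–Schwarz,
$$|\eta(s)|\le|\eta(s')|+\sqrt{2E\ell}\le 2B+1+\sqrt{2E\ell}.$$

*The image of $v$.* Outside $W$, the map $v$ is holomorphic for a domain-dependent almost complex structure that is of contact type near $\partial W$. Its asymptotic loops lie in the interior of $W$. The maximum principle, in the integrated form of [AS, Lemma 7.2], shows that such a map cannot leave $W$. ∎

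For generators $c,c'$, let $\mathcal M(c,c')$ be the space of pairs $(R,u)$ modulo $S^1$, where $u$ is a flow line with cascades from $c$ to $c'$ in which exactly one cascade is *marked*. The marked cascade solves (10), is allowed to be constant, and is not taken modulo translation. All other cascades solve (2).

We use the usual homotopy-of-homotopies statement of Floer theory. See [S, §3.4] for the argument, [F, Appendix A] and [BO1] for cascades, and [BO2] for equations coupled to finite-dimensional parameters.

> **Standard input.** Suppose that on each $\mathcal M(c,c')$ the parameter $R$, the energies and the multipliers are bounded, and that the loops stay in a compact set. Then, for generic $Y$, the zero-dimensional part of $\mathcal M(c,c')$ is finite. The one-dimensional part compactifies to a compact one-manifold whose boundary consists of:
>
> (a) a rigid ordinary flow line followed by a rigid marked one;
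>
> (b) a rigid marked flow line followed by a rigid ordinary one;
>
> (c) its elements with $R=0$.

This statement does not involve displaceability. Exactness excludes bubbling. The short duration $\varepsilon(\eta)$ causes no degeneration, because $n$ is fixed and $\eta$ is bounded, so only the restriction of the smooth function $G$ to a compact set matters.

**Proof of the Theorem.** Ordinary cascades decrease the action, and by (11) the marked cascade raises it by at most $(N+1)D$. Thus all critical points that occur in an element of $\mathcal M(c,c')$ have action in
$$\big[\mathcal A(c')-(N+1)D,\ \mathcal A(c)+(N+1)D\big].$$
Lemma 3, applied with $R=0$ to the ordinary cascades and with the given $R$ to the marked one, supplies all the bounds required by the standard input.

Let $k(c,c')\in\mathbb Z_2$ count the zero-dimensional part of $\mathcal M(c,c')$, and set
$$Kc=\sum_{c'}k(c,c')\,c' .$$
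We have $k(c,c')=0$ unless $\mathcal A(c')\le\mathcal A(c)+(N+1)D$. Since each bounded action interval contains only finitely many generators, $K$ extends to all of $C_N$. It raises the action by at most $(N+1)D$.

The boundary points of types (a) and (b) count the coefficient of $c'$ in $K\partial c$ and in $\partial Kc$, respectively.

For type (c), the marked cascade solves (2). If the configuration is not constant, forgetting the marking lowers the expected dimension by one. It then gives an ordinary flow line in a moduli space of dimension $-1$, which is empty by regularity. So only the constant configuration contributes. It is regular, and it exists exactly when $c=c'$.

A compact one-manifold has an even number of boundary points. Hence $\partial K+K\partial=\mathrm{id}$. Thus $H(C_N,\partial)=0$ for every $N$, and the direct limit vanishes. ∎

## 5. Two routine points

**Equivariant transversality.** Take
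$$Y_{R,s}(v,\eta,z)=\big(Y^1(R,s,t,z,v(t)),\ Y^2(R,s),\ Y^3(R,s,z)\big),$$
smooth and equivariant, with the vanishing conditions of Section 4.

Solutions stay in the interior of $W$, where $Y^1$ can be varied freely. To see this, let $\rho$ be the Liouville coordinate with $\partial W=\{\rho=1\}$. Since $Y^1$ is flat along $\partial W$, the function $g=1-\rho\circ v\ge0$ satisfies $\Delta g\le C'g$ near any zero, for some constant $C'$. By the strong maximum principle, $v^{-1}(\partial W)$ is open. It is also closed and is not the whole cylinder, so it is empty.

The circle acts freely on $S$. So, for $R>0$, every smooth section along a solution with compact support in $0<s<1$ is induced by an equivariant variation of $Y$. An element of the cokernel of the universal linearised operator, with fixed asymptotics, must therefore vanish for $0<s<1$. It then vanishes identically, by Agmon–Nirenberg unique continuation [RS, Lemma 3.3]; see also [BO2].

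Thus the universal moduli space is regular, its asymptotic evaluation maps are jointly submersive, and the Sard–Smale theorem applies. At $R=0$, regularity is that of the data defining $\partial$.

**The drift in $z$.** In the equations displayed in [FS, §3.2], the right-hand side of (2) is an auxiliary invariant gradient field $Z$ tangent to $S$. To use that convention, precede the family (10) by a compact one-parameter family that switches $Z$ off on $[0,1]$. Thereafter keep $Z$ switched off on $[0,R+1]$, and require $Y$ to vanish only at the initial parameter.

Wherever the drift is present, the functional is $\mathcal A$, and $d\mathcal A(Z)=d\eta(Z)=0$. Hence Lemma 3 and its proof hold with $\partial_sx$ replaced by $\partial_sx$ minus the drift term. The count of boundary points is unchanged.
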